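\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imm}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lipschitz maps between nilpotent groups need not preserve Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Antonelli and Young, extending work of Shalom and Sauer, an ergodic Lipschitz map between simply connected nilpotent Lie groups induces a morphism of cohomology algebras.
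We show that this morphism need not be compatible with higher cohomology operations, even for a quasi-isometric embedding.
More precisely, if \(x\) and \(z\) are commuting elements of the Lie algebra of the target and \(z\) lies in the derived algebra, then the homology class of \(x \wedge z\) is carried by an ergodic Lipschitz plane which is trivial in degree one.
We deduce a characterization of the two-step groups in which all ergodic Lipschitz planes act on cohomology like homomorphisms.
For the Heisenberg group we find the critical growth exponent for this phenomenon, which is \(1/2\).
The case of quasi-isometries is not decided here.
\end{abstract}

\tableofcontents

\section{Introduction}

Let \(G\) and \(H\) be simply connected nilpotent Lie groups with Lie algebras \(\gfrak\) and \(\hfrak\), endowed with left-invariant Riemannian metrics.
It is conjectured that \(G\) and \(H\) are isomorphic as soon as they are quasi-isometric (see \cite[\S 1.1]{DLT}).
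Pansu \cite{Pansu} proved that the associated graded Lie algebras are isomorphic.
For groups admitting lattices Shalom \cite{Shalom} proved that the Betti numbers agree, and Sauer \cite{Sauer} that the algebras \(H^\bullet(\gfrak)\) and \(H^\bullet(\hfrak)\) are isomorphic\footnote{By Nomizu's theorem \cite{Nomizu} these are also the real cohomology algebras of the lattices.}.
The assumption on lattices was removed by Gotfredsen and Kyed \cite{GK}, and cohomological methods remain in active use \cite{MST,Burago}.
Antonelli and Young \cite[Theorem 1.1]{AY} gave a direct construction which applies to any \emph{ergodic} Lipschitz map \(f: G \to H\).
One pulls back a left-invariant form and averages it over large balls, and this yields a morphism of algebras
\[ \overline{f^*}: H^\bullet(\hfrak) \longrightarrow H^\bullet(\gfrak). \]
They point out that the conjecture would follow if for a quasi-isometry \(\overline{f^*}\) also respected the higher cohomology operations, and they leave this open.
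Multiplicativity holds for all ergodic Lipschitz maps, so the first question is whether the same is true for higher operations.
The purpose of this article is to show that it is not.

In Theorem \ref{thm:main} we construct, for any \(H\) and any commuting \(x \in \hfrak\) and \(z \in [\hfrak,\hfrak]\), an ergodic Lipschitz map \(f: \R^2 \to H\) such that \(\overline{f^*}\) is zero on \(H^1(\hfrak)\) and is evaluation at \(x \wedge z\) on \(H^2(\hfrak)\).
For the Heisenberg group such a map kills three classes of degree one but not their Massey product.
In this case the projection of \(f(q)\) to the abelianization can be made \(O(|q|^{1/2+\eps})\) for all \(\eps>0\), and it cannot be made \(o(|q|^{1/2})\) (Theorem \ref{thm:exponent}).
Taking graphs gives quasi-isometric embeddings with the same defect.
I have not been able to decide the question for quasi-isometries, and the classification conjecture is neither proved nor disproved here.
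Our results show that a proof through higher operations has to use coarse surjectivity in an essential way.

The starting point is that the set of morphisms \(H^\bullet(\hfrak) \to H^\bullet(\R^2)\) coming from Lie algebra homomorphisms is not closed.
The homomorphisms
\begin{equation} \label{eq:intro}
  (\xi,\eta) \longmapsto \exp(\rho^{-1} \xi x + \rho \eta z)
\end{equation}
all have the same effect on \(H^2\), while their effect on \(H^1\) tends to zero as \(\rho \to \infty\).
Of course their Lipschitz constants blow up.
We replace them by maps at bounded distance which are uniformly Lipschitz.
To multiply \(\rho\) by roughly \(p\) we cut out of the previous map a very long vertical strip and fold it into \(p\) parallel lanes.
Neighbouring lanes have to be joined, although facing points are far apart along the strip.
This is where the distortion of \(z\) is used: after adding a thin collar on each side, the two edges of the strip are mapped to very short curves.
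The proportion of area lost at each step is summable, and because consecutive lanes run in opposite directions the limit is ergodic.

This is a cutting and stacking construction in the sense of ergodic theory.
It is close in spirit to the multi-scale constructions of Wenger and Young \cite{WY} of H\"older maps to Carnot groups and of Berdnikov, Guth and Manin \cite{BGM} of Lipschitz maps of large degree.
The collars are obtained from a trick of Bangert \cite{Bangert}, and in the Heisenberg group from spirals similar to those of Nash \cite{Nash}.

The paper is organized as follows.
In Section \ref{sec:averages} we recall the definition of \(\overline{f^*}\) and check that smoothness plays no role.
Section \ref{sec:collars} introduces periodic maps and their collars.
The induction step is carried out in Section \ref{sec:folding} and we pass to the limit in Section \ref{sec:limit}.
Section \ref{sec:heis} makes the construction quantitative for the Heisenberg group.
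The main results are deduced in Section \ref{sec:main}.

\section{Averaged pullbacks}
\label{sec:averages}

Throughout \(H\) is a simply connected nilpotent Lie group with a left-invariant Riemannian metric, and elements of \(\bigwedge^\bullet \hfrak^*\) are viewed as left-invariant forms.
We write \(e^y\) for \(\exp(y)\).
We endow \(\R^2\) with the norm \(|(\xi,\eta)| = |\xi|+|\eta|\), so that a map defined on a rectangle is \(1\)-Lipschitz if and only if it is so in each variable.
The cohomology of the abelian Lie algebra \(\R^2\) is the algebra \(\bigwedge^\bullet (\R^2)^*\) of constant forms.

For \(K>0\) let \(\Lcal_K\) be the set of \(K\)-Lipschitz maps \(f: \R^2 \to H\) satisfying \(f(0)=1\).
It is compact and metrizable for the topology of locally uniform convergence.
For any \(K\)-Lipschitz map \(f\) and \(q \in \R^2\) define \(\tau_q f \in \Lcal_K\) by
\[ (\tau_q f)(q') = f(q)^{-1} f(q+q'). \]
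This gives a continuous action of \(\R^2\) on \(\Lcal_K\).
Denote by \(B_R\) the Euclidean disc of radius \(R\) centered at \(0\).

\begin{defi} \label{def:ergodic}
  A map \(f \in \Lcal_K\) is ergodic if the law of \(\tau_q f\), for \(q\) uniform in \(B_R\), converges weakly as \(R \to \infty\) to an ergodic invariant probability measure, called the limit measure of \(f\).
\end{defi}

If \(\mu\) is an ergodic invariant probability measure on \(\Lcal_K\) then by Wiener's pointwise ergodic theorem \cite{Wiener} \(\mu\)-almost every \(f\) is ergodic with limit measure \(\mu\).

For a closed form \(\omega \in \bigwedge^j \hfrak^*\) with \(j \in \{1,2\}\) define
\[ I_\omega(f) = \int_{[0,1]^2} (f^*\omega)_q \, dq \in \textstyle\bigwedge^j (\R^2)^*. \]
This function is continuous on \(\Lcal_K\).
Indeed \(\omega\) has a smooth primitive \(\lambda\) on \(H\), and Stokes' formula expresses \(I_\omega(f)\) as a boundary integral involving \(f^*\lambda\).
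Such an integral passes to the limit along uniformly convergent sequences with bounded Lipschitz constants.
If \(f\) is ergodic with limit measure \(\mu\) it follows that we have
\begin{equation} \label{eq:def_pullback}
  \overline{f^*}\omega := \lim_{R \to \infty} \frac{1}{|B_R|} \int_{B_R} (f^*\omega)_q \, dq = \int I_\omega \, d\mu.
\end{equation}
This vanishes if \(\omega\) has a left-invariant primitive, and so it only depends on the class of \(\omega\) in \(H^j(\hfrak)\).

\begin{lemm} \label{lem:bounded}
  Let \(f,g: \R^2 \to H\) be Lipschitz maps at bounded distance from each other and let \(\omega\) be a closed left-invariant form of degree \(1\) or \(2\).
  Then the averages of \(f^*\omega\) and \(g^*\omega\) over \(B_R\) differ by \(O(1/R)\).
\end{lemm}
\begin{proof}
  The map \(u = f^{-1}g\) is bounded, so \(u^{-1}du = g^{-1}dg - \operatorname{Ad}(u^{-1})(f^{-1}df)\) is bounded as well.
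  Thus \((q,s) \mapsto f(q) \exp(s \log u(q))\) is a Lipschitz homotopy \(\R^2 \times [0,1] \to H\) from \(f\) to \(g\).
  It follows that \(g^*\omega - f^*\omega\) has a bounded primitive, and we apply Stokes' formula.
\end{proof}

Antonelli and Young work with smooth maps whose derivatives of all orders are bounded in left-invariant frames, and use the \(C^\infty\) topology in Definition \ref{def:ergodic}.
The next lemma shows that this makes no difference.
It uses the center of mass in a nilpotent group, see \cite{BK} and \cite{KMX}.

\begin{lemm} \label{lem:smooth}
  Let \(f \in \Lcal_K\) be ergodic.
  There is a smooth map \(Sf\) with bounded derivatives which is ergodic in the sense of \cite{AY} and which, up to a left translation, is at bounded distance from \(f\).
  In particular \(Sf\) and \(f\) induce the same map in cohomology.
\end{lemm}
\begin{proof}
  For a compactly supported probability measure \(\nu\) on \(H\) there is a unique \(b(\nu) \in H\) satisfying \(\int \log(b(\nu)^{-1}h) \, d\nu(h) = 0\).
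  This is seen by solving the equation modulo the successive terms of the lower central series using the Campbell-Hausdorff formula.
  The same argument shows that \(\log b(\nu)\) is a polynomial in finitely many moments of \(\log_* \nu\).
  By uniqueness \(b\) commutes with left translations.

  Fix a smooth compactly supported probability density \(\psi\) on \(\R^2\) and let \(\tilde f(q)\) be the center of mass \(b\) of the image by \(f\) of \(\psi(q-q') \, dq'\).
  Near any \(q_0\) the map \(\log(f(q_0)^{-1} \tilde f)\) is a fixed polynomial in convolutions of \(\psi\) with functions which are locally bounded independently of \(f\) and \(q_0\).
  So \(\tilde f\) has bounded derivatives and is at bounded distance from \(f\).
  The map \(S: f \mapsto \tilde f(0)^{-1} \tilde f\) is equivariant, and continuous from \(\Lcal_K\) to the \(C^\infty\) topology.
  If \(f\) has limit measure \(\mu\) then \(Sf\) therefore has limit measure \(S_*\mu\), which is ergodic.
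  The last assertion follows from Lemma \ref{lem:bounded}.
\end{proof}

In particular by \cite[Theorem 1.1]{AY} the map \(\overline{f^*}\) is a morphism of algebras for every ergodic \(f \in \Lcal_K\).

\section{Periodic maps and collars}
\label{sec:collars}

Until the end of Section \ref{sec:limit} we fix \(x \in \hfrak\) and \(z \in [\hfrak,\hfrak]\) satisfying \([x,z]=0\).

\begin{defi}
  Let \(L,M,A,T\) be positive real numbers.
  A periodic map of type \((L,M,A,T)\) is a \(1\)-Lipschitz map \(F: \R^2 \to H\) satisfying
  \[ F(\xi+L,\eta) = e^{Ax} F(\xi,\eta), \qquad F(\xi,\eta+M) = e^{Tz} F(\xi,\eta), \]
  and whose edge \(F(0,\cdot)\) is \(1/2\)-Lipschitz.
  We call \([0,L] \times [0,M]\) the tile of \(F\) and \(\kappa(F) = AT/(LM)\) its flux.
\end{defi}

Such a map is at bounded distance from the homomorphism \((\xi,\eta) \mapsto \exp(A\xi x/L + T\eta z/M)\).
A closed \(\omega \in \hfrak^*\) vanishes on \(z\), so by Lemma \ref{lem:bounded} the mean value of the periodic form \(F^*\omega\) is
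\begin{equation} \label{eq:mean_periodic}
  \begin{cases}
    (A/L) \, \omega(x) \, d\xi & \text{if } \omega \text{ is closed of degree } 1, \\
    \kappa(F) \, \omega(x,z) \, d\xi \wedge d\eta & \text{if } \omega \text{ is closed of degree } 2.
  \end{cases}
\end{equation}

\begin{defi}
  Let \(F\) be a periodic map of type \((L,M,A,T)\) and let \(\eps>0\).
  An \(\eps\)-collar for \(F\), of width \(w>0\) and period \(P \in M \Z_{>0}\), is a \(1\)-Lipschitz map \(C: [0,w] \times \R \to H\) such that
  \begin{itemize}
  \item we have \(C(u,v+P) = e^{(P/M)Tz} C(u,v)\) for all \((u,v)\),
  \item the curve \(C(0,\cdot)\) is the edge of \(F\),
  \item the curve \(C(w,\cdot)\) is \(\eps\)-Lipschitz.
  \end{itemize}
\end{defi}

The ratio \(T/M\) will be very large, so it is not automatic that the intermediate curves in a homotopy can be taken \(1\)-Lipschitz.
As in \cite{Bangert} we achieve this by deforming one period at a time.

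\begin{lemm} \label{lem:collar}
  Every periodic map admits an \(\eps\)-collar for every \(0 < \eps \leq 1/2\).
\end{lemm}
\begin{proof}
  Let \(\Gamma\) be the edge of \(F\) and let \(g = e^{Tz}\).
  Because \(z\) lies in \([\hfrak,\hfrak]\) we have \(d(\Gamma(0), g^n \Gamma(0)) = O(\sqrt{n})\), see \cite{Guivarch}.
  So for some \(n \geq 1\), denoting \(N = nM\), there is an \(\eps\)-Lipschitz path \(\Gamma': [0,N] \to H\) from \(\Gamma(0)\) to \(\Gamma(N)\).
  Choose a Lipschitz homotopy \(E: [0,1] \times [0,N] \to H\) with fixed endpoints from \(\Gamma|_{[0,N]}\) to \(\Gamma'\).
  Let \(K\) be its Lipschitz constant and choose an integer \(r \geq 2K\).

  Consider parameters \(s \in [0,1]^r\) and \(t \in [N/2,\infty)^r\) with \(\sum_i t_i = rN\).
  Divide \([0,rN]\) into consecutive intervals of lengths \(t_1, \dots, t_r\).
  Let \(\Gamma_{s,t}\) be the curve which on the \(i\)-th interval is the affine reparametrization of \(g^{n(i-1)} E(s_i,\cdot)\), extended to \(\R\) by \(\Gamma_{s,t}(v+rN) = g^{nr} \Gamma_{s,t}(v)\).
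  The map \((s,t) \mapsto \Gamma_{s,t}\) is Lipschitz for the uniform distance.
  The curve \(\Gamma_{s,t}\) is \(1\)-Lipschitz provided that for each \(i\) we have \(s_i \in \{0,1\}\) or \(t_i \geq KN\).

  Start from \(s = (0,\dots,0)\) and \(t = (N,\dots,N)\), which gives \(\Gamma\).
  Successively for \(i=1,\dots,r\), move \(t\) linearly to the point with \(t_i = (r+1)N/2\) and all other coordinates equal to \(N/2\), and then increase \(s_i\) from \(0\) to \(1\).
  Finally move \(t\) back to \((N,\dots,N)\).
  All the curves met along this piecewise linear path are \(1\)-Lipschitz, and the last one is \(\eps\)-Lipschitz.
  Running along the path slowly enough gives a collar of period \(rN\).
\end{proof}

\section{Folding a strip}
\label{sec:folding}

Let \(F\) and \(F'\) be periodic maps and let \(Q\) be the tile of \(F\).
A rectangle \(q_0 + Q\) (resp.\ \(q_0 - Q\)) is called a \emph{direct} (resp.\ \emph{reversed}) \emph{copy} of \(F\) in \(F'\) if there is \(h \in H\) such that for all \(q \in Q\) we have \(F'(q_0+q) = hF(q)\) (resp.\ \(F'(q_0-q) = hF(q)\)).
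Note that \(q \mapsto -q\) preserves the orientation of \(\R^2\).

\begin{prop} \label{pro:folding}
  Let \(F\) be a periodic map of type \((L,M,A,T)\), let \(p \geq 33\) be an odd integer and let \(\eps = p^{-2}\).
  Let \(C\) be an \(\eps\)-collar for \(F\) of width \(w\) and period \(P\).
  Let \(m\) be the least integer satisfying \(mL \geq pw+P\) and denote \(W = mL+2w\).
  There exists a periodic map \(F'\) of some type \((L',M',mA,T')\) with the following properties.
  \begin{enumerate}
  \item \label{it:size} We have \(L' \geq pW\), \(M' \geq pW\) and \(L'+M' \leq 4pW\).
  \item \label{it:copies} A proportion \(\vartheta \geq 1-16/p\) of the tile of \(F'\) is covered by copies of \(F\) with disjoint interiors, the numbers of direct and reversed copies being in the ratio \((p+1):(p-1)\).
    We have \(\kappa(F') = \vartheta \kappa(F)\).
  \item \label{it:edge} For some \(\lambda \in [p/2,p]\) we have \(F'(0,\eta) = C(w,\lambda\eta)\) and \(T'/M' = \lambda T/M\).
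  \item \label{it:image} The image of the tile of \(F'\) is contained in the union of \(F([0,mL] \times \R)\), the image of \(C\), and the image of \(e^{mAx}C\).
  \end{enumerate}
\end{prop}
\begin{proof}
  Since \(P \leq W\) we may choose a multiple \(\Lambda\) of \(P\) in \([pW,2pW]\).
  Let \(V = p\Lambda\) and \(T' = VT/M\).
  Define a \(1\)-Lipschitz map \(\Phi\) on the strip \(Y = [0,W] \times [0,V]\) by
  \[ \Phi(u,v) = \begin{cases}
    C(w-u,v) & \text{if } u \leq w, \\
    F(u-w,v) & \text{if } w \leq u \leq W-w, \\
    e^{mAx} C(u-W+w,v) & \text{if } u \geq W-w.
  \end{cases} \]
  It is \(\eps\)-Lipschitz on both vertical sides of \(Y\).
  Because \(x\) and \(z\) commute we have
  \begin{equation} \label{eq:strip_periods}
    \Phi(W,v) = e^{mAx} \Phi(0,v), \qquad \Phi(u,V) = e^{T'z} \Phi(u,0).
  \end{equation}
  We define \(F'\) on its tile as \(\Phi \circ \Psi\), where \(\Psi\) is a continuous map from a rectangle to \(Y\) that we construct in three steps.

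  \emph{The lanes.}
  Place side by side \(p\) lanes of width \(W\), consecutive lanes being separated by a corridor of width \(2\eps\Lambda\), all of height \(\Lambda\).
  In the natural coordinates \((\xi,\eta) \in [0,W] \times [0,\Lambda]\) of the \(j\)-th lane set
  \[ \Psi(\xi,\eta) = \begin{cases}
    (\xi, (j-1)\Lambda + \eta) & \text{if } j \text{ is odd}, \\
    (W-\xi, j\Lambda - \eta) & \text{if } j \text{ is even}.
  \end{cases} \]
  Extend \(\Psi\) to each corridor by affine interpolation along horizontal segments.
  The two ends of such a segment are mapped to the same vertical side of \(Y\), at heights differing by at most \(2\Lambda\).
  So \(\Phi \circ \Psi\) is \(1\)-Lipschitz on the resulting rectangle \([0,L_0] \times [0,\Lambda]\), where \(L_0 = pW + 2(p-1)\eps\Lambda\).

  \emph{The caps.}
  Consider the two combs
  \begin{align*}
    \Tcal^+ &= (\{0\} \times [0,V]) \cup \bigcup_{j \text{ odd}} [0,W] \times \{j\Lambda\}, \\
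    \Tcal^- &= (\{W\} \times [0,V]) \cup \bigcup_{j \text{ even}} [0,W] \times \{j\Lambda\},
  \end{align*}
  where \(0 \leq j \leq p\).
  Endow them with the path metric for which horizontal lengths are the usual ones and vertical lengths are multiplied by \(\eps\).
  They are metric trees of diameter at most \(D = 2W + \eps V\), and \(\Phi\) is \(1\)-Lipschitz on each of them.
  By inspection \(\Psi(\cdot,\Lambda)\) is a \(1\)-Lipschitz path in \(\Tcal^+\) from \((0,\Lambda)\) to \((W,V)\), and \(\Psi(\cdot,0)\) is a \(1\)-Lipschitz path in \(\Tcal^-\) from \((0,0)\) to \((W,V-\Lambda)\).

  Attach a rectangle of height \(D\) on top.
  Map its vertical segment of abscissa \(\xi\), at constant speed, onto the geodesic of \(\Tcal^+\) from \(\Psi(\xi,\Lambda)\) to \((W\xi/L_0,V)\).
  The latter point belongs to \(\Tcal^+\) because \(p\) is odd.
  Similarly attach a rectangle of height \(D\) at the bottom, using the geodesics of \(\Tcal^-\) from \(\Psi(\xi,0)\) to \((W\xi/L_0,0)\).
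  These two maps to trees are \(1\)-Lipschitz vertically by the choice of \(D\), and horizontally because in a tree the distance between two geodesics is a convex function.

  \emph{The sides.}
  We now have a rectangle of height \(M' = \Lambda + 2D\), and we let \(\eta \in [0,M']\) be its vertical coordinate.
  Its left and right sides are mapped by \(\eta \mapsto (0,v_-(\eta))\) and \(\eta \mapsto (W,v_+(\eta))\), where \(v_\pm: [0,M'] \to [0,V]\) are \(\eps^{-1}\)-Lipschitz and satisfy \(v_\pm(0)=0\) and \(v_\pm(M')=V\).
  Denoting \(\lambda = V/M' \leq p\), the function \(\eta \mapsto \lambda\eta\) has the same properties.
  Attach on each side a rectangle of width \(\eps V\), mapped to the corresponding vertical side of \(Y\) by interpolating affinely between \(v_\pm(\eta)\) and \(\lambda\eta\).
  The map \(\Phi \circ \Psi\) is again \(1\)-Lipschitz there.

  We have obtained a rectangle, which we identify with \([0,L'] \times [0,M']\) where \(L' = L_0 + 2\eps V\).
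  On its boundary we have \(\Psi(0,\eta) = (0,\lambda\eta)\), \(\Psi(L',\eta) = (W,\lambda\eta)\), \(\Psi(\xi,0) = (u(\xi),0)\) and \(\Psi(\xi,M') = (u(\xi),V)\), with the same function \(u\) in the last two formulas.
  By \eqref{eq:strip_periods} the map \(\Phi \circ \Psi\) extends to a \(1\)-Lipschitz map \(F'\) on \(\R^2\) with the required equivariance.
  Its edge has speed at most \(\eps\lambda \leq 1/p\).

  The inequalities \(pW \leq \Lambda \leq 2pW\) give
  \[ pW \leq L' \leq (1+8/p) \, pW, \qquad \Lambda \leq M' \leq (1+6/p) \Lambda. \]
  Properties \ref{it:size} and \ref{it:edge} follow, and \ref{it:image} holds by construction.
  Each lane contains \(m\Lambda/M\) copies of \(F\), direct if \(j\) is odd and reversed if \(j\) is even.
  They cover the proportion
  \[ \vartheta = \frac{mL}{W} \cdot \frac{pW}{L'} \cdot \frac{\Lambda}{M'} \geq (1-2/p)(1-8/p)(1-6/p) \geq 1-16/p \]
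  of the tile.
  Finally we have \(\kappa(F') = mA \cdot p\Lambda T/(M L' M') = \vartheta \kappa(F)\).
\end{proof}

\section{The limit measure}
\label{sec:limit}

Let \(p_k = (2k+5)^3\).
We call \((F_k)_{k \geq 0}\) a \emph{folding sequence} if \(F_0\) is a periodic map and each \(F_{k+1}\) is obtained from \(F_k\) by Proposition \ref{pro:folding} with \(p = p_k\) and some collar.
Folding sequences exist by Lemma \ref{lem:collar}, starting for example from \(F_0(\xi,\eta) = \exp(c\xi x + c\eta z)\) with \(c>0\) small.

Denote by \((L_k,M_k,A_k,T_k)\) the type of \(F_k\) and let \(\ell_k = \min(L_k,M_k)\).
We have \(\ell_{k+1} \geq p_k L_k\) and so \(\sum_k 1/\ell_k\) converges.
A copy inside a copy is a copy.
Hence for \(l>k\) the tile of \(F_l\) is covered by copies of \(F_k\) with disjoint interiors, up to a proportion at most
\[ \delta_k = \sum_{j \geq k} 16/p_j = O(k^{-2}). \]
We extend this family of copies to \(\R^2\) by periodicity.
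Let \(\mu_k\) be the law of \(\tau_q F_k\) for \(q\) uniform in the tile of \(F_k\).
It is an invariant probability measure on \(\Lcal_1\).

\begin{prop} \label{pro:limit}
  For any folding sequence the measures \(\mu_k\) converge weakly to an ergodic invariant measure \(\mu\).
  There exists \(\kappa>0\) such that for any closed left-invariant form \(\omega\) we have
  \[ \int I_\omega \, d\mu = \begin{cases}
    0 & \text{if } \omega \text{ has degree } 1, \\
    \kappa \, \omega(x,z) \, d\xi \wedge d\eta & \text{if } \omega \text{ has degree } 2.
  \end{cases} \]
\end{prop}
\begin{proof}
  Let \(\varphi: \Lcal_1 \to [-1,1]\) be a continuous function such that \(\varphi(f)\) only depends on the restriction of \(f\) to a ball \(\{|q| \leq r\}\).
  By the Stone-Weierstrass theorem such functions span a dense subspace of the space of continuous functions.
  Define \(\iota: \Lcal_1 \to \Lcal_1\) by \((\iota f)(q) = f(-q)\), and let \(a_k^+ = \int \varphi \, d\mu_k\) and \(a_k^- = \int \varphi \circ \iota \, d\mu_k\).
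  In a copy of \(F_k\) the points within distance \(r\) of the boundary have proportion at most \(4r/\ell_k\).
  So for \(l>k\) the average of \(q \mapsto \varphi(\tau_q F_l)\) over a direct (resp.\ reversed) copy of \(F_k\) is within \(8r/\ell_k\) of \(a_k^+\) (resp.\ \(a_k^-\)).
  Applying this to \(\varphi\) and \(\varphi \circ \iota\) with \(l=k+1\) and using property \ref{it:copies} of Proposition \ref{pro:folding} we find
  \[ a_{k+1}^\pm = \frac{a_k^+ + a_k^-}{2} + O\left( \frac{r}{\ell_k} + \frac{1}{p_k} \right). \]
  The error terms are summable, so \(a_k^+\) and \(a_k^-\) converge to a common limit \(a\).
  This shows that \(\mu_k\) converges to an invariant measure \(\mu\), with \(a = \int \varphi \, d\mu\).
  It also shows that there is a sequence \(e_k \to 0\) such that the average of \(\varphi(\tau_q F_l)\) over \emph{any} copy of \(F_k\) is within \(e_k\) of \(a\).

  Let \(\varphi_R(f)\) be the average of \(\varphi(\tau_q f)\) over \(q \in [0,R]^2\).
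  Let \(l>k\) and let \(q_0\) be uniform in the tile of \(F_l\).
  The expected proportion of the square \(q_0 + [0,R]^2\) which is not covered by copies of \(F_k\) contained in this square is at most \(\delta_k + 2(L_k+M_k)/R\).
  Therefore we have
  \[ \int |\varphi_R - a| \, d\mu_l \leq e_k + 2\delta_k + 4(L_k+M_k)/R. \]
  The integrand is continuous.
  Letting successively \(l\), \(R\) and \(k\) go to infinity shows that \(\varphi_R\) converges in \(L^1(\mu)\) to the constant \(a\).
  Thus \(\mu\) is ergodic.

  The integral of \(I_\omega\) against \(\mu_k\) is the mean value \eqref{eq:mean_periodic} for \(F_k\).
  We have \(A_{k+1}/L_{k+1} \leq A_k/(p_k L_k)\) and so \(A_k/L_k\) tends to zero.
  The fluxes \(\kappa(F_k)\) decrease to a limit \(\kappa \geq \kappa(F_0) \prod_k (1-16/p_k) > 0\).
  We conclude by continuity of \(I_\omega\).
\end{proof}

\section{Collars in the Heisenberg group}
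\label{sec:heis}

In this section \(H\) is the Heisenberg group \(\C \times \R\), with product
\[ (c,t)(c',t') = (c+c', t+t'+\tfrac12 \Imm(\bar c c')). \]
Write \(c = a+ib\) and let \(\pi: H \to \C\) be the first projection.
The forms \(da\), \(db\) and \(\theta = dt - \frac12 \Imm(\bar c \, dc)\) are left-invariant and satisfy \(d\theta = -da \wedge db\).
We declare them orthonormal and denote by \((x,y,z)\) the dual basis of \(\hfrak\).

A \emph{helix} is a curve \(v \mapsto (r e^{i\nu v}, \rho v)\) with \(r,\nu>0\) and \(\rho = r^2\nu/2\).
The form \(\theta\) vanishes on it, so its speed is \(s = r\nu\).
It is determined by its speed \(s\) and its \emph{drift} \(\rho\), namely we have
\begin{equation} \label{eq:helix}
  r = 2\rho/s, \qquad \nu = s^2/(2\rho).
\end{equation}
We call \(2\pi/\nu\) its period.

\begin{lemm} \label{lem:helix_collar}
  Let \(F\) be a periodic map of type \((L,M,A,T)\) and let \(\rho = T/M\).
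  Assume that the edge of \(F\) is a helix of radius \(r_0 \geq 1\) and speed \(s_0 \geq 2\eps\).
  Then \(F\) admits an \(\eps\)-collar \(C\) whose width and period satisfy
  \[ \rho^2 \leq w \leq 32\pi \rho^2 \eps^{-2}, \qquad P \leq M + 16\pi\rho\eps^{-2}, \]
  and such that \(C(w,\cdot)\) is a helix of speed in \([\eps/2,\eps]\) and radius in \([r_0, 4\rho/\eps]\).
\end{lemm}
\begin{proof}
  The edge of \(F\) has drift \(\rho\) and its period \(2\pi/\nu_0\) divides \(M\).
  By \eqref{eq:helix} there is \(j \in \Z\) such that the helix of drift \(\rho\) and period \(2^j M\) has speed \(s_1 \in [\eps/2,\eps]\).
  Its parameters \(r_1\) and \(\nu_1\) satisfy \(r_0 \leq r_1 \leq 4\rho/\eps\) and \(\nu_1 \leq \nu_0/4\), and we have \(2^j M \leq 16\pi\rho\eps^{-2}\).
  Both periods divide \(P = \max(M,2^jM)\).

  For \(\sigma \in [0,\pi/2]\) and \(v \in \R\) set
  \begin{align*}
    c(\sigma,v) &= r_0 e^{i\nu_0 v} \cos\sigma + r_1 e^{i\nu_1 v} \sin\sigma, \\
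    t(\sigma,v) &= \rho v + \frac{r_0 r_1 \sin 2\sigma}{4} \cdot \frac{\nu_0+\nu_1}{\nu_0-\nu_1} \sin((\nu_0-\nu_1)v).
  \end{align*}
  This is a homotopy between the two helices with the required equivariance.
  Using \(r_0^2\nu_0 = r_1^2\nu_1 = 2\rho\) we compute
  \[ \tfrac12 \Imm(\bar c \, \partial_v c) = \rho + \tfrac14 r_0 r_1 (\nu_0+\nu_1) \sin 2\sigma \cos((\nu_0-\nu_1)v) = \partial_v t. \]
  So \(\theta\) vanishes on \(\partial_v\), and the speed in the variable \(v\) is at most \(s_0+s_1 \leq 1\).
  In the other variable we have \(|\partial_\sigma c| \leq r_0+r_1\), \(|\Imm(\bar c \, \partial_\sigma c)| \leq r_0r_1\) and \(|\partial_\sigma t| \leq r_0r_1\).
  The speed is thus at most \(4r_0r_1\), and rescaling \(\sigma\) gives a collar of width \(w = 2\pi r_0 r_1\).
  The bounds on \(w\) follow from \(4\rho \leq r_0 \leq r_1 \leq 4\rho/\eps\).
\end{proof}

\begin{prop} \label{pro:growth}
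  There is a folding sequence whose limit measure \(\mu\) has the following property: for \(\mu\)-almost every \(f\) we have
  \[ |\pi(f(q))| = O\left( |q|^{1/2} (\log |q|)^{18} \right) \quad \text{as } |q| \to \infty. \]
\end{prop}
\begin{proof}
  Start with \(F_0(\xi,\eta) = e^{\xi x/2} \cdot (e^{i\eta/2}, \eta/4)\).
  It is a periodic map whose edge is a helix of radius \(1\) and speed \(1/2\).
  At each step we use the collar given by Lemma \ref{lem:helix_collar} for \(\eps = p_k^{-2}\).
  This is possible because by property \ref{it:edge} of Proposition \ref{pro:folding} the edge of \(F_{k+1}\) is again a helix of radius at least \(1\), with speed at least \(1/(4p_k) \geq 2p_{k+1}^{-2}\).

  Let \(\rho_k = T_k/M_k\), so that we have \(\rho_0 = 1/4\) and \(p_k\rho_k/2 \leq \rho_{k+1} \leq p_k\rho_k\).
  Below implicit constants are absolute.
  At step \(k\) the strip in Proposition \ref{pro:folding} has a width \(W_k\) satisfying
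  \[ p_k \rho_k^2 \leq W_k \leq L_k + M_k + O(\rho_k^2 p_k^5). \]
  The lower bound gives \(\ell_{k+1} \geq p_k W_k \geq \rho_{k+1}^2\).
  The upper bound shows that \(u_k = (L_k+M_k)/\rho_k^2\) satisfies \(u_{k+1} \leq 16u_k/p_k + O(p_k^4)\), whence \(u_k = O(p_k^4)\).
  We deduce
  \[ A_k = \kappa(F_k) L_k/\rho_k = O(\rho_k p_k^4). \]
  Let \(\Delta_k\) be the maximum of \(|\pi \circ F_k|\) on the tile of \(F_k\).
  On the \(k\)-th collar \(|\pi|\) is at most \(8\rho_k p_k^2\), so property \ref{it:image} gives \(\Delta_{k+1} \leq \Delta_k + A_{k+1} + 8\rho_k p_k^2\).
  Since \(\rho_k\) at least doubles at each step we obtain \(\Delta_k = O(\rho_k p_k^4)\).

  Let \(R_k = \rho_k^2/p_k\).
  Using \(p_{k+1} \leq 3p_k\) we see that we have \(R_{k+1} \geq 2R_k\).
  Consider the open set
  \[ U_k = \left\{ f \in \Lcal_1 \,\middle|\, \max_{|q| \leq R_k} |\pi(f(q))| > 2\Delta_k \right\}. \]
  If the ball of radius \(R_k\) around \(q_0\) is contained in a copy of \(F_k\) in \(F_l\) then \(\tau_{q_0}F_l\) does not belong to \(U_k\).
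  For \(l>k \geq 1\) this gives
  \[ \mu_l(U_k) \leq \delta_k + 4R_k/\ell_k \leq \delta_k + 4/p_k. \]
  The same bound holds for \(\mu(U_k)\) because \(U_k\) is open, and it is summable.
  By the Borel-Cantelli lemma \(\mu\)-almost every \(f\) belongs to only finitely many \(U_k\).
  For such an \(f\), for \(k\) large and \(R_{k-1} \leq |q| \leq R_k\) we have
  \[ |\pi(f(q))| \leq 2\Delta_k = O(\rho_{k-1} p_k^5) = O(|q|^{1/2} p_k^6). \]
  We conclude using \(p_k = O(k^3)\) and \(k = O(\log|q|)\).
\end{proof}

\section{Averaged pullbacks and Massey products}
\label{sec:main}

\begin{theo} \label{thm:main}
  Let \(H\) be a simply connected nilpotent Lie group with Lie algebra \(\hfrak\).
  Let \(x \in \hfrak\) and \(z \in [\hfrak,\hfrak]\) be such that \([x,z]=0\).
  There exists an ergodic Lipschitz map \(f: \R^2 \to H\), which may be taken smooth with bounded derivatives, such that \(\overline{f^*}\) vanishes on \(H^1(\hfrak)\) and is given on \(H^2(\hfrak)\) by
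  \[ \overline{f^*}[\omega] = \omega(x,z) \, d\xi \wedge d\eta. \]
\end{theo}
\begin{proof}
  Let \(\mu\) and \(\kappa\) be given by Proposition \ref{pro:limit} and choose an ergodic map \(g\) with limit measure \(\mu\).
  By \eqref{eq:def_pullback} the ergodic map \(q \mapsto g(q/\sqrt{\kappa})\) has the required effect in cohomology.
  It remains to apply Lemma \ref{lem:smooth}.
\end{proof}

Recall that if \(\alpha,\beta,\gamma\) are closed elements of degree one in a differential graded algebra and if \(\alpha\beta\) and \(\beta\gamma\) are exact, their Massey product \(\langle \alpha,\beta,\gamma \rangle\) is the set of classes of the cocycles \(\lambda\gamma + \alpha\lambda'\), where \(d\lambda = \alpha\beta\) and \(d\lambda' = \beta\gamma\).
A map \(\phi\) in cohomology which comes from a morphism of differential graded algebras, or more generally from an \(A_\infty\)-morphism, sends \(\langle \alpha,\beta,\gamma \rangle\) into \(\langle \phi\alpha,\phi\beta,\phi\gamma \rangle\).

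\begin{coro} \label{cor:massey}
  Let \(H\) be the Heisenberg group.
  There exist an ergodic Lipschitz map \(\R^2 \to H\) and an ergodic quasi-isometric embedding \(\R^2 \to \R^2 \times H\) whose averaged pullbacks do not preserve triple Massey products.
  In particular these averaged pullbacks are not induced by homomorphisms of Lie algebras, and they do not extend to \(A_\infty\)-morphisms or to \(C_\infty\)-morphisms.
\end{coro}
\begin{proof}
  With the notation of Section \ref{sec:heis}, the class of \(-da \wedge \theta\) belongs to \(\langle da,da,db \rangle\).
  For the map \(f\) given by Theorem \ref{thm:main} it is sent to \(-d\xi \wedge d\eta\), whereas \(da\) and \(db\) are sent to zero and \(\langle 0,0,0 \rangle = \{0\}\).
  The graph \(q \mapsto (q,f(q))\) is a bi-Lipschitz embedding.
  It is ergodic because taking graphs is continuous and commutes with the maps \(\tau_q\), and the same computation applies to it.
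\end{proof}

\begin{coro} \label{cor:two_step}
  Assume that \(H\) is nilpotent of step at most two.
  The following conditions are equivalent.
  \begin{enumerate}
  \item For every ergodic Lipschitz map \(f: \R^2 \to H\) the morphism \(\overline{f^*}\) is induced by a homomorphism of Lie algebras \(\R^2 \to \hfrak\).
  \item The cup product \(\bigwedge^2 H^1(\hfrak) \to H^2(\hfrak)\) is surjective.
  \end{enumerate}
\end{coro}
\begin{proof}
  Assume that the cup product is surjective and let \(f\) be ergodic.
  Choose \(u,v \in \hfrak\) such that for all \(\alpha \in H^1(\hfrak)\) we have \(\overline{f^*}\alpha = \alpha(u) \, d\xi + \alpha(v) \, d\eta\).
  For \(\lambda \in \hfrak^*\) the exact form \(d\lambda\) belongs to \(\bigwedge^2 H^1(\hfrak)\), because \([\hfrak,\hfrak]\) is central.
  Since \(\overline{f^*}\) is multiplicative we get \(\lambda([u,v]) = 0\).
  So \(u\) and \(v\) commute and define a homomorphism \(\R^2 \to \hfrak\).
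  It induces \(\overline{f^*}\) in degree one, hence also in degree two.

  Now assume that the cup product is not surjective.
  There is a non-zero class in \(H_2(\hfrak)\) on which all cup products vanish, and it is represented by an element of \(\hfrak \wedge [\hfrak,\hfrak]\).
  Such an element is a sum of cycles \(x \wedge z\) with \(z \in [\hfrak,\hfrak]\), and at least one of them is not a boundary.
  Theorem \ref{thm:main} then provides \(f\) such that \(\overline{f^*}\) is zero on \(H^1(\hfrak)\) but not on \(H^2(\hfrak)\).
  A homomorphism \(\R^2 \to \hfrak\) which is zero on \(H^1(\hfrak)\) takes values in \([\hfrak,\hfrak]\).
  It is then zero on \(H^2(\hfrak)\) as well, because for central \(z\) the chain \([u,v] \wedge z\) is up to sign the boundary of \(u \wedge v \wedge z\).
\end{proof}

Finally we determine the exponent of growth which is needed for Corollary \ref{cor:massey}.

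\begin{theo} \label{thm:exponent}
  Let \(H\) be the Heisenberg group and let \(\pi: H \to \C\) be its abelianization.
  \begin{enumerate}
  \item If \(f: \R^2 \to H\) is an ergodic Lipschitz map satisfying \(|\pi(f(q))| = o(|q|^{1/2})\) then \(\overline{f^*}\) vanishes on \(H^1(\hfrak)\) and on \(H^2(\hfrak)\).
  \item There exists an ergodic Lipschitz map \(f: \R^2 \to H\), smooth with bounded derivatives, satisfying \(|\pi(f(q))| = O(|q|^{1/2} (\log|q|)^{18})\) and such that \(\overline{f^*}\) vanishes on \(H^1(\hfrak)\) but not on \(H^2(\hfrak)\).
  \end{enumerate}
\end{theo}
\begin{proof}
  For the first point, vanishing in degree one is clear.
  The space \(H^2(\hfrak)\) is spanned by the classes of
  \[ da \wedge \theta = d(a\theta + \tfrac12 a^2 \, db) \quad \text{and} \quad db \wedge \theta = d(b\theta - \tfrac12 b^2 \, da). \]
  The pullbacks of \(da\), \(db\) and \(\theta\) are bounded.
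  By Stokes' formula the integral over \(B_R\) of the pullback of either form is \(O(R(1 + \max_{\partial B_R} |\pi \circ f|^2))\), which is \(o(R^2)\).

  For the second point we repeat the proof of Theorem \ref{thm:main} with the folding sequence of Proposition \ref{pro:growth}, choosing \(g\) in the set of full measure given there.
  Rescaling and smoothing do not affect the growth estimate.
\end{proof}

\begin{rema}
  We made no attempt to optimize the power of the logarithm, and I do not know whether it can be removed.
\end{rema}

\begin{rema}
  Our examples rest on the degeneration \eqref{eq:intro}, in which the map induced on abelianizations drops rank in the limit.
  For an ergodic quasi-isometry \(f\) the map \(\overline{f^*}\) is an isomorphism \cite[Theorem 1.1]{AY}, so the construction does not apply as it stands.
  Whether \(\overline{f^*}\) is then always induced by an isomorphism of Lie algebras remains open.
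\end{rema}

\end{document}
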